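\documentclass[a4paper,11pt]{article}
\usepackage[a4paper, total={15cm, 23.7cm}]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\vps}{\varepsilon}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\av}[1]{\langle #1\rangle}
\def\cp{\mathrm{cap}\,}
\def\dist{\mathrm{dist}}

\begin{document}
\title{Optimality of the ball for capacity and torsional rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We identify optimal shapes for the product $\cp(\overline\Om)T^q(\Om)$ of Newtonian capacity and a power of the torsional rigidity, among convex sets $\Om\subset\R^d$, $d\ge3$, of given measure. The ball is (i) the unique maximiser if $q\ge\frac{8(d-2)}{d+2}$, and (ii) the unique minimiser if $q\le\frac{d-2}{5d(d+2)}$. Consequently the deficits in the isocapacitary and de Saint-Venant inequalities control each other on convex sets. The constants are explicit, and one of them is independent of the dimension. Corresponding results are proved for the logarithmic capacity in the plane.
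\end{abstract}

\section{Introduction and main results\label{sec1}}

Among all sets of given measure, the ball has the largest torsional rigidity and the smallest Newtonian capacity \cite{PS}. These two classical inequalities point in opposite directions, so they do not decide which shape optimises a product of the two quantities. Such products were studied by van den Berg and Buttazzo \cite{vdBB}. They determined the exponents for which the problems are well posed among convex sets, and proved that optimal sets exist away from two critical exponents. In this paper we show that, for explicit ranges of the exponent and in every dimension, the optimal set is a ball.

Let $\CC$ be the collection of non-empty, open, bounded, convex sets in $\R^d$. We assume $d\ge3$ until Section \ref{sec5}. We write $|\Om|$ and $P(\Om)$ for the measure and the perimeter of $\Om$, $B_r(x)$ for the open ball with centre $x$ and radius $r$, $B_r=B_r(0)$, and $\omega_d=|B_1|$. The torsion function $u\in H^1_0(\Om)$ solves $-\Delta u=1$. The capacitary potential $w$ equals $1$ on $\overline\Om$, is harmonic elsewhere, and vanishes at infinity. The torsional rigidity and the Newtonian capacity are
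$$T(\Om)=\int_\Om u,\qquad \cp(\overline\Om)=\int_{\R^d}|\nabla w|^2 .$$
Let $r_V$, $r_T$ and $r_C$ be the radii of the balls with the same measure, torsional rigidity and capacity as $\Om$ respectively:
$$|\Om|=\omega_dr_V^d,\qquad T(\Om)=\frac{\omega_d}{d(d+2)}r_T^{d+2},\qquad \cp(\overline\Om)=d(d-2)\omega_dr_C^{d-2}.$$
The de Saint-Venant and isocapacitary inequalities then read
\begin{equation}\label{e1}
r_T\le r_V\le r_C .
\end{equation}
The scaling invariant functional of \cite{vdBB} is
$$G_q(\Om)=\frac{\cp(\overline\Om)T(\Om)^q}{|\Om|^{1+q+2(q-1)/d}},$$
so that
\begin{equation}\label{e2}
\frac{G_q(\Om)}{G_q(B_1)}=\Big(\frac{r_C}{r_V}\Big)^{d-2}\Big(\frac{r_T}{r_V}\Big)^{q(d+2)}.
\end{equation}

By \cite[Theorems 2 and 3]{vdBB}, $G_q$ is bounded from above on $\CC$ exactly when $q\ge1$, and it has a maximiser in $\CC$ if $q>1$. It is bounded away from $0$ exactly when $q\le\frac{d-2}{2(d-1)}$, and it has a minimiser in $\CC$ if $q<\frac{d-2}{2(d-1)}$. Van den Berg and Malchiodi \cite{vdBM} showed that the ball maximises $G_1$ among ellipsoids, and it was suggested in \cite{vdB} that it does so in all of $\CC$. The ball is known to be a maximiser once a sufficiently large power of the perimeter is placed in the denominator. More precisely, it maximises
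$$J_\gamma(\Om)=\frac{\cp(\overline\Om)T(\Om)}{|\Om|^\gamma P(\Om)^{d(2-\gamma)/(d-1)}}$$
for $0\le\gamma\le2/d$ \cite[Theorem 3]{vdB}. See \cite{vdBG} for the $p$-capacity and \cite{Z} for the plane. As far as we know, no optimiser of $G_q$ itself has been identified for any $q>0$.

Our main results are the following.

\begin{theorem}\label{the1}
Let $\Om\in\CC$, and let $q_d=8(d-2)/(d+2)$.
\begin{enumerate}
\item[\textup{(i)}] We have $r_C\,r_T^8\le r_V^9$.
\item[\textup{(ii)}] If $q\ge q_d$, then $G_q(\Om)\le G_q(B_1)$.
\item[\textup{(iii)}] If $0\le\gamma\le\frac2d+\frac{2(d-1)}{dq_d}$, then $J_\gamma(\Om)\le J_\gamma(B_1)$.
\end{enumerate}
In each case equality holds if and only if $\Om$ is a ball.
\end{theorem}

\begin{theorem}\label{the2}
Let $\Om\in\CC$.
\begin{enumerate}
\item[\textup{(i)}] We have $r_C^{5d}\,r_T\ge r_V^{5d+1}$.
\item[\textup{(ii)}] If $q\le\frac{d-2}{5d(d+2)}$, then $G_q(\Om)\ge G_q(B_1)$.
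\end{enumerate}
In each case equality holds if and only if $\Om$ is a ball.
\end{theorem}

Together these theorems say that the two deficits in \eqref{e1} are equivalent on convex sets:
\begin{equation}\label{e3}
\frac1{5d}\log\frac{r_V}{r_T}\le\log\frac{r_C}{r_V}\le8\log\frac{r_V}{r_T}.
\end{equation}
Neither inequality holds for all bounded open sets, whatever the constant, by \cite[Theorem 1]{vdBB}. Combining \eqref{e3} with the Kohler-Jobin inequality \cite{KJ} gives a refinement of the Faber--Krahn inequality. If $\lambda$ is the principal Dirichlet eigenvalue, then $\lambda(\Om)\ge(r_C/r_V)^{1/4}\lambda(B_{r_V})$ for all $\Om\in\CC$.

Since $G_q$ is unbounded for $q<1$, the threshold $q_d$ is within a factor $8$ of the best possible one in every dimension, and within a factor $8/5$ if $d=3$. We have not been able to close this gap. In particular the case $q=1$ is not settled here. For $d=3$, Theorem \ref{the1}(iii) extends the known range $\gamma\le2/3$ to $\gamma\le3/2$, while $q=1$ corresponds to $\gamma=2$.

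\medskip

The earlier results for $J_\gamma$ compare capacity with perimeter, as does the perturbative argument in \cite{Pr}. This route does not lead to \eqref{e3}. Near the ball both deficits in \eqref{e3} behave like the square of the $H^{1/2}$ norm of the perturbation, whereas the isoperimetric deficit behaves like the square of the $H^1$ norm. We work instead with an optimal set, and use no regularity beyond its convexity. The key ingredient is a convexity-preserving deformation whose normal velocity is $|\nabla u|$. It shows that on the boundary of a maximiser $|\nabla w|$ must oscillate considerably more than $|\nabla u|$. The Brunn--Minkowski inequality for capacity then shows that so large an oscillation is impossible.

The tools are collected in Section \ref{sec2}. Theorems \ref{the1} and \ref{the2} are proved in Sections \ref{sec3} and \ref{sec4}. In Section \ref{sec5} we treat the logarithmic capacity.

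\section{First variations and parallel sets\label{sec2}}

Fix $\Om\in\CC$, and choose the origin and $\rho>0$ such that $B_\rho\subset\Om$. Put $P=P(\Om)$, $v=1-w$, $\delta(x)=\dist(x,\R^d\setminus\Om)$, and $\Om_t=\{\delta>t\}$. Integrals over $\partial\Om$ are with respect to surface measure, and $\av{\varphi}=P^{-1}\int_{\partial\Om}\varphi$. Almost every $y\in\partial\Om$ has a unique outer unit normal $\nu=\nu(y)$, and $h(y)=y\cdot\nu\ge\rho$. Comparison with slabs and with exterior balls gives constants $L,l>0$ such that
\begin{equation}\label{e4}
u\le L\delta,\qquad v\ge l\min\{\dist(\cdot,\Om),1\}.
\end{equation}
We use the following known results.

\begin{enumerate}
\item[(a)] At almost every $y\in\partial\Om$, $\nabla u$ has a non-tangential limit $-a(y)\nu$ from the inside, and $\nabla v$ has a non-tangential limit $b(y)\nu$ from the outside. Here $a\in L^\infty(\partial\Om)$, $b\in L^2(\partial\Om)$, and $b$ is the density of the equilibrium measure. If $H\in C(\overline\Om)$ is harmonic in $\Om$, then $\int_\Om H=\int_{\partial\Om}Ha$. Moreover
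\begin{gather*}
\int_{\partial\Om}a=|\Om|,\qquad\int_{\partial\Om}a^2h=(d+2)T(\Om),\\
\int_{\partial\Om}b=\cp(\overline\Om),\qquad\int_{\partial\Om}b^2h=(d-2)\cp(\overline\Om).
\end{gather*}
See \cite{D,J,CF}.
\item[(b)] The function $u^{1/2}$ is concave in $\Om$ \cite{K}, and the sets $\{v<s\}$, $0<s<1$, are convex \cite{L}.
\item[(c)] Each of $r_C$, $r_T$ and $P^{1/(d-1)}$ is increasing under inclusion and concave under Minkowski addition on $\CC$. See \cite{B1}, \cite{B3} and \cite{S} respectively.
\item[(d)] Let $W_j$ be the quermassintegrals of $\Om$, so that $W_0=|\Om|$, $W_1=P/d$, and $P(\Om+B_s)=d\sum_{j=0}^{d-1}\binom{d-1}{j}W_{j+1}s^j$. Then $W_0W_2\le W_1^2$ and $W_2^{d-1}\ge\omega_dW_1^{d-2}$ \cite{S}.
\item[(e)] We have $\cp(\overline\Om)\le\big(\int_0^\infty P(\Om+B_s)^{-1}ds\big)^{-1}$ \cite{CFG,vdB}.
\item[(f)] Makai's inequality $T(\Om)\le\frac{2d^2}{(d+1)(d+2)}|\Om|^3P^{-2}$ holds in every dimension \cite{AGS,PP}.
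\end{enumerate}

We normalise the boundary gradients by
$$f=\Big(\frac{d|\Om|}{(d+2)T(\Om)}\Big)^{1/2}a,\qquad g=\Big(\frac{d|\Om|}{(d-2)\cp(\overline\Om)}\Big)^{1/2}b,$$
and we put
$$\alpha=\av f,\qquad\beta=\av g,\qquad R=\frac{d|\Om|}{P},\qquad\varrho=\frac{W_0W_2}{W_1^2}.$$
By (a) and the divergence theorem,
\begin{equation}\label{e5}
\av{f^2h}=\av{g^2h}=\av h=R.
\end{equation}
If $r_V=1$, then
\begin{equation}\label{e6}
\alpha=R\,r_T^{-(d+2)/2},\qquad\beta=R\,r_C^{(d-2)/2}.
\end{equation}
In that case $R\le1$ by the isoperimetric inequality, with equality only if $\Om$ is a ball.

\medskip

A \emph{deformation} of $\Om$ is a family $\Om^\vps\in\CC$, defined for small $\vps>0$, such that $(1-C\vps)\Om\subset\Om^\vps\subset(1+C\vps)\Om$ for some constant $C$. It is \emph{outward} if $\Om^\vps\supset\Om$, and \emph{inward} if $\Om^\vps\subset\Om$. It has \emph{velocity} $\psi$ if the following holds for almost every $y\in\partial\Om$ and every real $t\ne\psi(y)$: for all small $\vps$, the point $y+\vps t\nu$ lies in $\Om^\vps$ if and only if $t<\psi(y)$.

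At such a point $y$ we have, locally in the Hausdorff sense,
\begin{equation}\label{e7}
\vps^{-1}(\Om^\vps-y)\to\{\xi:\ \xi\cdot\nu<\psi(y)\}.
\end{equation}
Indeed, any subsequential limit is convex and lies between the half-spaces $\{\xi\cdot\nu\le\pm Ch(y)\}$. It is therefore a half-space with normal $\nu$, and the definition of $\psi$ determines which one.

For Minkowski sums, Hadamard's formula on convex sets is proved in \cite{J,CF}. We need other deformations, but only one-sided estimates.

\begin{lemma}\label{lem1}
If $\Om^\vps$ is a deformation with velocity $\psi$, then
$$\lim_{\vps\downarrow0}\frac R\vps\log\frac{r_V(\Om^\vps)}{r_V(\Om)}=\av\psi.$$
If it is outward, then
$$\liminf_{\vps\downarrow0}\frac R\vps\log\frac{r_T(\Om^\vps)}{r_T(\Om)}\ge\av{f^2\psi},\qquad\liminf_{\vps\downarrow0}\frac R\vps\log\frac{r_C(\Om^\vps)}{r_C(\Om)}\ge\av{g^2\psi}.$$
If it is inward, then these two inequalities hold with $\limsup$ and $\le$ in place of $\liminf$ and $\ge$.
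\end{lemma}

\begin{proof}
Define $\lambda_\vps(y)>0$ by $\lambda_\vps(y)y\in\partial\Om^\vps$. Then $|\lambda_\vps-1|\le C\vps$, and $(\lambda_\vps-1)/\vps\to\psi/h$ almost everywhere by \eqref{e7}. Since $|\Om^\vps|=d^{-1}\int_{\partial\Om}\lambda_\vps^dh$, the first assertion follows by dominated convergence.

Let $u_\vps,v_\vps$ be the functions associated with $\Om^\vps$, with torsion functions extended by $0$. Torsion and capacity change by $O(\vps)$, so it suffices to estimate their difference quotients.

Suppose that the deformation is outward. As $v_\vps-v=0$ on $\overline\Om$, we have $\int\nabla v\cdot\nabla(v_\vps-v)=0$. Hence
\begin{equation}\label{e8}
\cp(\overline{\Om^\vps})-\cp(\overline\Om)=\int_{\R^d}|\nabla(v-v_\vps)|^2\ge\int_{\Om^\vps\setminus\Om}|\nabla v|^2 .
\end{equation}
The last integral equals $\int_{\partial\Om}h(y)\int_1^{\lambda_\vps(y)}|\nabla v(sy)|^2s^{d-1}\,ds\,dy$. Radial approach is non-tangential. So by Fatou's lemma the lower limit of \eqref{e8}, divided by $\vps$, is at least $\int_{\partial\Om}b^2\psi$. This is the assertion for $r_C$.

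Since $u_\vps-u$ is harmonic in $\Om$, (a) gives
$$T(\Om^\vps)-T(\Om)\ge\int_\Om(u_\vps-u)=\int_{\partial\Om}u_\vps a .$$
By Fatou's lemma, the assertion for $r_T$ follows once we show that
\begin{equation}\label{e9}
\liminf_{\vps\downarrow0}\vps^{-1}u_\vps(y)\ge a(y)\psi(y)\quad\text{for almost every }y.
\end{equation}
We may assume that $\psi(y)>0$, and that the lower limit is finite. Pass to a sequence which realises it. The functions $U_\vps(\xi)=\vps^{-1}u_\vps(y+\vps\xi)$ are non-negative. By \eqref{e7} they eventually satisfy $-\Delta U_\vps=\vps$ on each compact subset of $\Pi=\{\xi\cdot\nu<\psi(y)\}$. By Harnack's inequality a subsequence converges locally uniformly to a non-negative harmonic function $U$ on $\Pi$. Since $u_\vps\ge u$, we have $U(-s\nu)\ge a(y)s$ for $s>0$. By the Herglotz representation, $U$ is the sum of $k\,\dist(\cdot,\partial\Pi)$ and a non-negative Poisson integral, where $k=\lim_{s\to\infty}U(-s\nu)/s\ge a(y)$. Hence $U(0)\ge a(y)\psi(y)$, which is \eqref{e9}.

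If the deformation is inward, then the two arguments change places. We have
$$T(\Om)-T(\Om^\vps)=\int_\Om|\nabla(u-u_\vps)|^2\ge\int_{\Om\setminus\Om^\vps}|\nabla u|^2,$$
and this is treated like \eqref{e8}. By reciprocity of the two equilibrium potentials,
\begin{equation}\label{e10}
\cp(\overline\Om)-\cp(\overline{\Om^\vps})=\int_{\partial\Om}v_\vps b .
\end{equation}
Since $v_\vps\ge v$, the proof of \eqref{e9}, applied in the half-space $\{\xi\cdot\nu>\psi(y)\}$, gives $\liminf\vps^{-1}v_\vps(y)\ge b(y)|\psi(y)|$. Fatou's lemma completes the proof.
\end{proof}

For a finite set $S\subset(0,\infty)$ let
$$b_S=\max\Big\{0,\ \max_{s\in S}\big(2s^{1/2}-s/b\big)\Big\}.$$
Note that $b\ge l$ by \eqref{e4}, and that $b_S$ increases to $b$ as $S$ increases to the set of positive rationals.

\begin{lemma}\label{lem2}
Let $M=1/\rho$.
\begin{enumerate}
\item[\textup{(i)}] There are outward deformations with velocities $1$, $Mh-1$, and $a$.
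\item[\textup{(ii)}] There are inward deformations with velocities $1-Mh$, and $-b_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dilations $(1\pm M\vps)\Om$ have velocities $\pm Mh$. By \eqref{e7}, adding $B_{k\vps}$ to a deformation increases its velocity by $k$. Passing to the inner parallel set at distance $k\vps$ decreases the velocity by $k$. A finite intersection of deformations has the minimum of their velocities. Since $B_\vps\subset M\vps\Om$, the sets $\Om+B_\vps$ and $((1+M\vps)\Om)_\vps$ contain $\Om$, while $(1-M\vps)\Om+B_\vps$ is contained in $\Om$. This gives the velocities $1$, $Mh-1$ and $1-Mh$.

By (a), (b) and \eqref{e4}, the sets $\{v<\vps s\}$ form a deformation with velocity $s/b$. Hence
$$\Om\cap\bigcap_{s\in S}\{v<\vps s\}_{2\vps\sqrt s}$$
is an inward deformation with velocity $-b_S$.

To obtain the velocity $a$ we let
$$\Om^\vps=\bigcup_{x\in\Om}B_{2\sqrt{\vps u(x)}}(x).$$
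This is the positivity set of the Hopf--Lax transform $z\mapsto\sup_{x\in\Om}\big(u(x)-|z-x|^2/(4\vps)\big)$. It is open and contains $\Om$. It is convex because $u^{1/2}$ is concave. Since $B_{\delta(x)}(x)\subset\Om$ and $2(\vps L\delta)^{1/2}-\delta\le\vps L$, it lies within distance $\vps L$ of $\Om$. So it is an outward deformation.

Let $y$ be a point as in (a), and write $a=a(y)$. If $t<0$, then $y+\vps t\nu\in\Om$ for small $\vps$. If $0\le t<a$, then the ball centred at $x=y-\vps a\nu$ has radius $2\vps a(1+o(1))$, and so contains $y+\vps t\nu$ for small $\vps$.

Conversely, suppose that $t>0$ and that $y+\vps t\nu\in\Om^\vps$ along a sequence $\vps\downarrow0$. Then there are points $y+\vps\xi_\vps\in\Om$ with
$$|t\nu-\xi_\vps|^2<4\vps^{-1}u(y+\vps\xi_\vps)\le-4L\,\xi_\vps\cdot\nu .$$
Thus $(\xi_\vps)$ is bounded, and we may assume that $\xi_\vps\to\xi$ with $s=-\xi\cdot\nu\ge0$. The middle term tends to $4as$. This follows from (a) if $s>0$, and from the right-hand inequality if $s=0$. Hence $(t+s)^2\le4as\le(a+s)^2$, and $t\le a$. So the velocity is $a$.
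\end{proof}

The next lemma converts the resulting optimality conditions into a lower bound for a second moment.

\begin{lemma}\label{lem3}
Let $n>1$ and $N=n^2-1$. Let $\varphi,\chi\ge0$ be functions on $\partial\Om$ such that $\varphi^3$, $\chi^2$ and $\varphi\chi^2$ are integrable, and let $F=N\varphi^2+\chi^2-n^2$. If $\av F\ge0$ and $\av{F\varphi}\le0$, then
$$\av{\chi^2}-1\ge\frac{n+1}n\Big((n-1)^2\big(1-\av\varphi\big)-\big(1-\av\chi\big)\Big).$$
\end{lemma}

\begin{proof}
Let $k=(n-1)/n$ and $m=1+k(\varphi-1)$, so that $m\ge1/n$. Writing $F=N(\varphi^2-1)+(\chi^2-1)$ and completing the square in $\chi$, we find
\begin{align*}
(\chi-1)^2&-(n-1)^2(\varphi-1)^2+k(\varphi-1)F\\
&=m\Big(\chi-\frac1m\Big)^2+(\varphi-1)^2\Big(kN(\varphi+1)-(n-1)^2-\frac{k^2}m\Big).
\end{align*}
The last bracket is at least $kN-(n-1)^2-k^2n=0$. Since $\av{(\varphi-1)F}\le0$, we obtain
$$\av{(\chi-1)^2}\ge(n-1)^2\av{(\varphi-1)^2}.$$
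That is,
$$\av{\chi^2}-1+2(1-\av\chi)\ge(n-1)^2\big(\av{\varphi^2}-1+2(1-\av\varphi)\big).$$
Now $\av F\ge0$ gives $\av{\varphi^2}-1\ge-(\av{\chi^2}-1)/N$. The assertion follows since $1+(n-1)^2/N=2n/(n+1)$.
\end{proof}

The upper bounds for the second moments hold for every convex set. They are obtained from inner parallel sets, in the tradition of \cite{Po,BNT}. The second inequality in (i) below is contained in \cite[Theorem 1(iv)]{vdB}.

\begin{lemma}\label{lem4}
Let $\Om\in\CC$ with $r_V=1$. Then
\begin{enumerate}
\item[\textup{(i)}] $R^{d/(d-1)}\le\varrho\le1$ and $\beta^2\le\varrho$;
\item[\textup{(ii)}] $\av{g^2}-1\le(d-1)\big(1-\varrho^{1/d}/r_C\big)$;
\item[\textup{(iii)}] $r_T\ge R$ and $\av{f^2}-1\le(3d-1)(1-R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The bounds on $\varrho$ restate (d). By (c) and (d), the function $s\mapsto(P(\Om+B_s)/P)^{1/(d-1)}$ is concave, with derivative $W_2/W_1=\varrho/R$ at $0$. Hence $P(\Om+B_s)\le P(1+\varrho s/R)^{d-1}$. By (e), $\cp(\overline\Om)\le(d-2)\varrho P/R$, which is $\beta^2\le\varrho$.

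\medskip

\noindent(ii) Let $r$ be one of the three functionals in (c). Let $t>0$ be less than the inradius of $\Om$, and let $s>0$. Since $\Om_t+B_t\subset\Om$,
$$\frac s{s+t}\,\Om_t+\frac t{s+t}\,(\Om+B_s)=\frac s{s+t}\,(\Om_t+B_t)+\frac t{s+t}\,\Om\subset\Om .$$
By (c), $r(\Om_t)\le r(\Om)-t\big(r(\Om+B_s)-r(\Om)\big)/s$. Letting $s\downarrow0$, and using Lemma \ref{lem1} with velocity $1$, we obtain
\begin{gather}
r_C(\Om_t)\le r_C\Big(1-\frac tR\av{g^2}\Big),\qquad r_T(\Om_t)\le r_T\Big(1-\frac tR\av{f^2}\Big),\label{e11}\\
P(\Om_t)\le P\Big(1-\frac{\varrho t}R\Big)^{d-1}.\label{e12}
\end{gather}
We now choose $t=|\Om|/P=R/d$. This is less than the inradius by the coarea formula. By convexity, $(1-\varrho z)^{d-1}\le\varrho(1-z)^{d-1}+1-\varrho$ for $0\le z\le1$. Integrating \eqref{e12} therefore gives
\begin{equation}\label{e13}
\frac{|\Om_t|}{|\Om|}\ge1-d\int_0^{1/d}(1-\varrho z)^{d-1}dz\ge\varrho\Big(1-\frac1d\Big)^d.
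\end{equation}
By \eqref{e1} for $\Om_t$, together with \eqref{e11} and \eqref{e13},
$$\Big(1-\frac1d\Big)\varrho^{1/d}\le r_C(\Om_t)\le r_C\Big(1-\frac{\av{g^2}}d\Big).$$
This proves (ii).

\medskip

\noindent(iii) Put $\mu(s)=|\Om_s|$ and $p(s)=P(\Om_s)$, so that $\mu'=-p$. By (c), $(p/P)^{1/(d-1)}$ is concave. By \eqref{e12} its slope is therefore everywhere at most $-\varrho/R$. Multiplying by $dp/P$ and integrating, we find
$$(p/P)^{d/(d-1)}\le1-\varrho+\varrho\,\mu/|\Om| .$$
We have $T(\Om)\ge2\int\phi-\int|\nabla\phi|^2$ for all $\phi\in H^1_0(\Om)$. P\'olya's test function $\phi=\int_0^{\delta}\mu/p$ gives $T(\Om)\ge\int\mu^2/p\,ds$. With $x=\mu/|\Om|$ we obtain
\begin{align*}
T(\Om)&\ge\frac{|\Om|^3}{P^2}\int_0^1x^{2/d}\Big(\varrho+\frac{1-\varrho}x\Big)^{-2(d-1)/d}dx\\
&\ge\frac d{d+2}\,\frac{|\Om|^3}{P^2}\Big(1+\frac d2(1-\varrho)\Big)^{-2(d-1)/d}\ge\frac{\omega_dR^2\varrho^{d-1}}{d(d+2)} .
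\end{align*}
Here we have used Jensen's inequality for the probability density $\frac{d+2}dx^{2/d}$, and then $1+\frac d2(1-\varrho)\le\varrho^{-d/2}$. Since $\varrho^{d-1}\ge R^d$, we conclude that $r_T\ge R$.

By scaling, this inequality also applies to $\Om_t$ with $t=R/d$. So by \eqref{e12} and \eqref{e13},
$$r_T(\Om_t)\ge\frac{d|\Om_t|}{P(\Om_t)}\ge\Big(1-\frac1d\Big)R\varrho\Big(1+\frac{1-\varrho}{d-1}\Big)^{1-d}\ge\Big(1-\frac1d\Big)R\varrho\,e^{\varrho-1}\ge\Big(1-\frac1d\Big)R\varrho^2 .$$
By \eqref{e11} and $r_T\le1$, we have $r_T(\Om_t)\le1-\av{f^2}/d$. Hence, by (i) and Bernoulli's inequality,
$$\av{f^2}-1\le(d-1)(1-R\varrho^2)\le(d-1)\big(1-R^{(3d-1)/(d-1)}\big)\le(3d-1)(1-R).$$
\end{proof}

\section{Proof of Theorem \ref{the1}\label{sec3}}

\begin{proof}
(i) Since $q_d\ge8/5>1$, $G_{q_d}$ has a maximiser $\Om\in\CC$ by \cite[Theorem 2(ii)]{vdBB}. By \eqref{e2}, $\Om$ maximises $r_Cr_T^8r_V^{-9}$. It suffices to show that every such maximiser is a ball. We normalise $r_V=1$. Comparison with a ball gives
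\begin{equation}\label{e14}
r_Cr_T^8\ge1 .
\end{equation}

Let $F=8f^2+g^2-9$. By Lemma \ref{lem1} and maximality, $\av{F\psi}\le0$ whenever $\psi$ is the velocity of an outward deformation. We apply Lemma \ref{lem2}(i). The velocity $a$ gives $\av{Ff}\le0$. The velocity $Mh-1$ gives $\av F\ge0$, because $\av{Fh}=0$ by \eqref{e5}. Lemma \ref{lem3}, with $n=3$, $\varphi=f$ and $\chi=g$, now yields
\begin{equation}\label{e15}
\av{g^2}-1\ge\frac43(3+\beta-4\alpha).
\end{equation}

Put $z=1/r_C\in(0,1]$ and $k=(7d-18)/16$. By \eqref{e6} and \eqref{e14},
\begin{equation}\label{e16}
\alpha\le R\,r_C^{(d+2)/16}=\beta z^k .
\end{equation}
By Lemma \ref{lem4}(i), $\beta^2\le\varrho\le1$. Combining \eqref{e15} and \eqref{e16} with Lemma \ref{lem4}(ii), we arrive at
\begin{equation}\label{e17}
4(1-\beta)+\frac{16}3\beta(1-z^k)\le(d-1)\big(1-\beta^{2/d}z\big).
\end{equation}
We shall show that $\beta=z=1$. Then $R=1$ by \eqref{e6}, and $\Om$ is a ball.

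\medskip

Suppose first that $d\ge5$. By (f) and \eqref{e16},
$$\beta\ge\beta z^k\ge\alpha\ge\Big(\frac{d+1}{2d}\Big)^{1/2}>2^{-1/2}.$$
We use $x\log(1/x)\le1-x\le\log(1/x)$ for $0<x\le1$. The lower bound, applied with $x=\beta$ and $x=z^k$, and the upper bound, applied with $x=\beta^{2/d}z$, turn \eqref{e17} into
$$2\sqrt2\,\log\frac1\beta+\frac{7d-18}{3\sqrt2}\log\frac1z\le2\log\frac1\beta+(d-1)\log\frac1z .$$
For $d\ge5$ we have $7d-18>3\sqrt2\,(d-1)$. Hence $\beta=z=1$.

\medskip

Suppose next that $d=3$ or $d=4$. Then $0<k<1$, and so $1-z^k\ge k(1-z)$. Also $1-\beta^{2/d}z\le(1-\beta)+\beta(1-z)$. Hence \eqref{e17} gives
\begin{equation}\label{e18}
(5-d)(1-\beta)+\frac{4d-15}3\,\beta(1-z)\le0 .
\end{equation}
If $d=4$, both coefficients are positive, and $\beta=z=1$.

If $d=3$, put $p=1/\beta\ge1$. Then \eqref{e18} reads
\begin{equation}\label{e19}
z\le3-2p .
\end{equation}
By (d), $P(\Om+B_t)=4\pi(s^2+2mt+t^2)$, where $s=R^{-1/2}$ and $s\le m\le s^4$. Write $m=s\cosh x$ with $x\ge0$. By (e) and a comparison of power series,
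$$r_C\le\bigg(\int_0^\infty\frac{dt}{s^2+2mt+t^2}\bigg)^{-1}=s\,\frac{\sinh x}x\le s\,\frac{2+\cosh x}3\le\frac{s^4+2s}3 .$$
By \eqref{e6}, $s^4=p^2/z$. We multiply by $3z$, apply the arithmetic-geometric mean inequality to $pz,pz,z,1$, and use \eqref{e19}. This gives
$$3\le p^2+2(p^2z^3)^{1/4}\le p^2+\frac{(2p+1)z+1}2\le3-(p-1)^2 .$$
Hence $p=1$. The first inequality then gives $z=1$. This proves (i).

\medskip

\noindent(ii) This follows from (i), \eqref{e2}, and $r_T\le r_V$.

\medskip

\noindent(iii) Let $\Om\in\CC$ with $r_V=1$, and suppose that $\Om$ is not a ball. By (i), $r_T^{d+2}<r_C^{-(d-2)/q_d}$. By \eqref{e6} and Lemma \ref{lem4}(i), $r_C^{d-2}\le R^{-2}$. Hence
$$\frac{J_\gamma(\Om)}{J_\gamma(B_1)}=r_C^{d-2}r_T^{d+2}R^{d(2-\gamma)/(d-1)}<R^{\,d(2-\gamma)/(d-1)-2(1-1/q_d)}.$$
The last exponent is non-negative for $\gamma$ in the stated range, and $R\le1$.
\end{proof}

\section{Proof of Theorem \ref{the2}\label{sec4}}

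\begin{proof}
(i) Let $N=5d$ and $n=(N+1)^{1/2}\ge4$. The exponent $q=\frac{d-2}{N(d+2)}$ lies strictly between $0$ and $\frac{d-2}{2(d-1)}$. So $G_q$ has a minimiser $\Om\in\CC$ by \cite[Theorem 3(ii)]{vdBB}. By \eqref{e2}, $\Om$ minimises $r_C^Nr_Tr_V^{-N-1}$, and it suffices to show that every such minimiser is a ball. We normalise $r_V=1$, so that $r_C^Nr_T\le1$.

Let $F=Ng^2+f^2-n^2$. By Lemma \ref{lem1} and minimality, $\av{F\psi}\ge0$ whenever $\psi$ is the velocity of an inward deformation. We apply Lemma \ref{lem2}(ii). The velocity $1-Mh$ and \eqref{e5} give $\av F\ge0$. The velocity $-b_S$ gives
$$\av{(Ng^2+f^2)b_S}\le n^2\av{b_S}.$$
By monotone convergence the same inequality holds with $b$ in place of $b_S$. Hence $g^3$ is integrable, and $\av{Fg}\le0$. By Lemma \ref{lem3} with $\varphi=g$ and $\chi=f$, and by Lemma \ref{lem4}(iii),
\begin{equation}\label{e20}
\frac{n+1}n\Big((n-1)^2(1-\beta)-(1-\alpha)\Big)\le(3d-1)(1-R).
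\end{equation}

By \eqref{e6} and $r_T\le1$, we have $\alpha\ge R$. By Lemma \ref{lem4}(iii), $r_C\le r_T^{-1/N}\le R^{-1/N}$. So by \eqref{e6},
$$\beta\le R^{1-(d-2)/(10d)}\le R^{9/10}\le1-\frac9{10}(1-R).$$
Since $n\ge4$, we have $(n+1)(n-1)^2/n=N(n-1)/n\ge15d/4$ and $(n+1)/n\le5/4$. Hence \eqref{e20} gives
$$\Big(\frac{27d}8-\frac54\Big)(1-R)\le(3d-1)(1-R).$$
As $27d/8-5/4>3d-1$, we conclude that $R=1$. So $\Om$ is a ball.

\medskip

\noindent(ii) This follows from (i), \eqref{e2}, and $r_T\le r_V$.
\end{proof}

\section{The logarithmic capacity\label{sec5}}

In this section $d=2$, and $\cp(\overline\Om)$ denotes the logarithmic capacity, so that $r_C=\cp(\overline\Om)$. The inequalities \eqref{e1} remain true. The planar functional of \cite{vdBB} is
$$H_q(\Om)=\frac{\cp(\overline\Om)T(\Om)^q}{|\Om|^{(1+4q)/2}}=H_q(B_1)\,\frac{r_C}{r_V}\Big(\frac{r_T}{r_V}\Big)^{4q}.$$
By \cite[Theorem 4]{vdBB} it has a maximiser in $\CC$ if $q>1/2$, and a minimiser in $\CC$ if $q<1/2$. Ziener \cite{Z} has shown that a maximiser also exists for $q=1/2$, and that the disc is optimal for some related functionals with a perimeter term. The inequalities \eqref{e3} extend to the plane as follows.

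\begin{theorem}\label{the3}
Let $\Om\subset\R^2$ be non-empty, open, bounded and convex.
\begin{enumerate}
\item[\textup{(i)}] If $q\ge2$, then $H_q(\Om)\le H_q(B_1)$.
\item[\textup{(ii)}] If $q\le1/40$, then $H_q(\Om)\ge H_q(B_1)$.
\end{enumerate}
In each case equality holds if and only if $\Om$ is a disc.
\end{theorem}

\begin{proof}
Let $v$ be the Green function of $\R^2\setminus\overline\Om$ with pole at infinity, extended by $0$ to $\overline\Om$. Thus $v(x)=\log(|x|/r_C)+o(1)$ as $|x|\to\infty$. The sublevel sets of $v$ are convex, and $r_C$ is concave under Minkowski addition \cite{B2}. The boundary gradient $b$ is $2\pi$ times the density of the equilibrium probability measure. The Rellich identity, which is valid on Lipschitz domains \cite{JK}, gives $\int_{\partial\Om}b^2h=2\pi$. We put $g=r_Vb$. Then \eqref{e5} and \eqref{e6} hold with $d=2$.

The identities in \eqref{e8} and \eqref{e10} are replaced by
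$$2\pi\log\frac{r_C(\Om^\vps)}{r_C(\Om)}=\int_{\R^2}|\nabla(v-v_\vps)|^2,\qquad2\pi\log\frac{r_C(\Om)}{r_C(\Om^\vps)}=\int_{\partial\Om}v_\vps b,$$
for outward and inward deformations respectively. With these changes, Lemmas \ref{lem1}--\ref{lem3} and Lemma \ref{lem4}(ii),(iii) hold with the same proofs. Lemma \ref{lem4}(i) reduces to $\beta^2=\varrho=R^2\le1$ when $r_V=1$. By \eqref{e1} it suffices to treat $q=2$ and $q=1/40$.

\medskip

\noindent(i) Let $\Om$ maximise $H_2$, with $r_V=1$. Then \eqref{e14} and \eqref{e15} hold as before. The classical inequality $\cp(\overline\Om)\le P/(2\pi)$ \cite{PS} reads $r_C\le1/R$. Hence
$$\alpha=Rr_T^{-2}\le Rr_C^{1/4}\le R^{3/4}\le\frac{1+3R}4 .$$
By \eqref{e15} and Lemma \ref{lem4}(ii),
$$\frac83(1-R)\le\av{g^2}-1\le1-R^2\le2(1-R).$$
So $R=1$, and $\Om$ is a disc.

\medskip

\noindent(ii) Let $\Om$ minimise $H_{1/40}$, with $r_V=1$. Then \eqref{e20} holds with $d=2$ and $n=\sqrt{11}$. Since $\beta=R$ and $\alpha\ge R$, it gives $(9-\sqrt{11})(1-R)\le5(1-R)$. So $R=1$, and $\Om$ is a disc.
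\end{proof}

\end{document}
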